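\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]

\title{A short proof of the characterization of proper local scoring rules on discrete sample spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scoring rule on a finite sample space is \emph{local} if the score of an outcome uses only the probabilities quoted in a given neighborhood of that outcome. Dawid, Lauritzen and Parry showed that, under a condition on the neighborhoods, every continuously differentiable proper local rule is a multiple of the log score plus a sum of terms attached to the cliques of a graph. We give a short proof using only elementary calculus. The coefficient of the log score is read off from the Hessian of the entropy, the clique terms come from splitting along one missing edge at a time, and Euler's identity makes them homogeneous. The last step also removes the boundary regularity assumption of the original theorem.
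\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\cX$ is a finite sample space and $\cA=(0,\infty)^{\cX}$ is the cone of positive weight vectors on it. With $\alpha_+:=\sum_x\alpha_x$, the positive distributions form the set $\cP=\{p\in\cA:p_+=1\}$. We write $\alpha_C$ for the restriction of $\alpha$ to $C\subseteq\cX$, $e_y$ for the unit vector at $y$, and $\partial_y$ for $\partial/\partial\alpha_y$.

A \emph{scoring rule} assigns a real loss $S(x,q)$ to the forecast $q\in\cP$ when the outcome is $x$. It is \emph{proper} if, for each $p\in\cP$, the expected loss $\sum_xp_xS(x,q)$ is least at $q=p$. Its \emph{entropy} is $H(p):=\sum_xp_xS(x,p)$. It is \emph{local} if $S(x,q)$ involves only the probabilities of points near $x$. The log score $-\ln q_x$ is local, and so are the rules behind pseudo-likelihood [Besag (1975)] and ratio matching [Hyv\"arinen (2007)], which can be evaluated without a normalizing constant.

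Dawid, Lauritzen and Parry (2012), henceforth DLP, showed that under a condition on the neighborhoods every continuously differentiable proper local rule has the form
\[
S(x,p)=-\lambda\ln p_x+\sum_C s_C(x,p_C),
\]
where $C$ runs over the cliques of a graph on $\cX$. The entropy of the second part is likewise a sum of clique terms. These terms can be taken homogeneous provided that entropy is \emph{regular}, that is, has a finite continuous extension to the closure of $\cA$. This is the content of their Section~5, which ends with their Theorem~5.5. Parry, Dawid and Lauritzen (2012) treat the analogous problem on the real line, and Kanamori and Takenouchi (2017) construct further discrete local rules and study their strict propriety. We know of no other proof of the discrete characterization.

The argument of DLP starts on the simplex. It shows that a Lagrange multiplier is constant, reduces to a differential equation, and then transfers locality from the solutions of that equation to their homogeneous extensions. The clique terms come from a four-point identity and M\"obius inversion, following Grimmett (1973). They are made homogeneous by moving the base point of the inversion to the boundary of $\cA$.

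We work on the cone from the start, and use three observations.
\begin{enumerate}
\item In row $x$ of the Hessian of $H$, all entries outside the neighborhood of $x$ are equal. Symmetry then makes them equal across rows, and subtracting a multiple of the log score turns them all into zero.
\item A function with $\partial_x\partial_yf=0$ is the sum of one function free of $\alpha_x$ and one free of $\alpha_y$. Repeating this split leaves functions on cliques.
\item Evaluating the $x$th term of Euler's identity at $\alpha/\alpha_x$ turns any such expansion into a homogeneous one, without reference to the boundary.
\end{enumerate}

Several ingredients are borrowed. The symmetry of the Hessian, and the idea that a quantity determined by each of two disjoint sets of probabilities must be constant, are both used by DLP. The second observation is a form of the Hammersley--Clifford theorem, and freezing one coordinate at a time is the device of its original proof; see Clifford (1990). In optimization the same fact is known as partial separability [Griewank and Toint (1982)]. Sums of the form $\sum_x\alpha_x\phi_x(\alpha/\alpha_x)$ are used by Kanamori and Takenouchi (2017) to build entropies. Everything we need is proved below.

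Section~\ref{sec:hom} recalls the gradient property of proper rules, and Section~\ref{sec:local} sets out the definitions concerning locality. Section~\ref{sec:ex} has two examples that explain the form of the theorem. The proof is in Section~\ref{sec:char}, followed by two complements: the sign of $\lambda$, and the exact class of graphs for which the characterization holds.

\section{Homogeneous proper scoring rules}\label{sec:hom}

All scoring rules below are assumed continuously differentiable on $\cP$. A function $f$ on $\cA$ is \emph{$h$-homogeneous} if $f(t\alpha)=t^hf(\alpha)$ for all $t>0$. If such an $f$ is differentiable, its partial derivatives are $(h-1)$-homogeneous and \emph{Euler's identity} $\sum_x\alpha_x\partial_xf=hf$ holds.

We extend a scoring rule and its entropy to $\cA$ by
\[
S(x,\alpha):=S(x,\alpha/\alpha_+),\qquad H(\alpha):=\sum_x\alpha_xS(x,\alpha),
\]
so that $S$ is $0$-homogeneous and $H$ is $1$-homogeneous. The symbol $\partial_yS$ always refers to this extension. If $S$ is proper, then $\beta\mapsto\sum_x\alpha_xS(x,\beta)$ has a minimum on the open set $\cA$ at $\beta=\alpha$, so
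\begin{equation}\label{eq:stat}
\sum_x\alpha_x\,\partial_yS(x,\alpha)=0\qquad(\alpha\in\cA,\ y\in\cX).
\end{equation}
The next lemma is the smooth case of a classical fact [McCarthy (1956), Hendrickson and Buehler (1971)].

\begin{lemma}\label{lem:grad}
If \eqref{eq:stat} holds, then $\partial_xH(\alpha)=S(x,\alpha)$. Hence $H$ is twice continuously differentiable and $\partial_yS(x,\alpha)=\partial_xS(y,\alpha)$.
\end{lemma}

\begin{proof}
Differentiate the definition of $H$ and use \eqref{eq:stat}. The last assertion is the equality of mixed partial derivatives.
\end{proof}

\section{Local scoring rules}\label{sec:local}

\subsection{Locality}

A \emph{neighborhood system} $\cN$ assigns to each $x$ a set $N_x\subseteq\cX$ containing $x$. The rule $S$ is \emph{$\cN$-local} if
\[
S(x,p)=s(x,p_{N_x})\qquad(p\in\cP)
\]
for some function $s$. If each $N_x$ consists of $x$ and its neighbors in an undirected graph $\cG$, we say \emph{$\cG$-local}. In general, let $\cG$ be the \emph{symmetric core} of $\cN$: distinct points $x,y$ are adjacent when $y\in N_x$ and $x\in N_y$. Let $\cC$ be the set of its \emph{cliques}, or maximal complete subsets.

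Let $\rho(y)$ be the union of all neighborhoods that contain $y$. The hypothesis of DLP, their Condition~5.1, is as follows.

\begin{condition}\label{cond}
For some $y_1,y_2\in\cX$, the sets $\rho(y_1)$ and $\rho(y_2)$ are disjoint and do not cover $\cX$.
\end{condition}

Since $N_y\subseteq\rho(y)$, and $y\in N_x$ implies $x\in\rho(y)$, the condition has two immediate consequences, which are all that we use:
\begin{enumerate}
\item[(a)] for each $x$ there is $i\in\{1,2\}$ with $y_i\notin N_x$ and $x\notin N_{y_i}$;
\item[(b)] $N_{y_1}$ and $N_{y_2}$ are disjoint and do not cover $\cX$.
\end{enumerate}

\subsection{Key local scoring rules}

By (a), no $N_x$ is the whole of $\cX$. So $p_{N_x}$ ranges over an open set, on which $s(x,\cdot)$ has unambiguous partial derivatives. Following DLP, an $\cN$-local rule is called \emph{key} if
\begin{equation}\label{eq:key}
\sum_xp_x\,\frac{\partial s(x,p_{N_x})}{\partial p_y}=0\qquad(p\in\cP,\ y\in\cX).
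\end{equation}
This says that $q\mapsto\sum_xp_xs(x,q_{N_x})$ has zero gradient at $q=p$. Substituting $q=\beta/\beta_+$ shows that key rules, like proper rules, satisfy \eqref{eq:stat}. We can therefore treat the two kinds together.

\section{Examples}\label{sec:ex}

The first example shows that regularity fails for some very simple local rules.

\begin{example}[An irregular entropy]
On the path with vertices $0,1,\dots,n$, the function $H(\alpha)=-\sum_{x<n}\alpha_{x+1}^2/\alpha_x$ is concave and $1$-homogeneous. Its gradient is a proper local rule, one of the pair scoring rules in Example~4.1 of DLP. But $H(\alpha)\to-\infty$ as $\alpha_0\to0$, so $H$ is not regular.
\end{example}

The second shows that subtracting the log score may destroy propriety. This is why the theorem should cover key rules whether or not they are proper.

\begin{example}[A coarsened log score]
Let $\cX=\{1,2,3,4\}$, with a single edge joining $1$ and $2$. Condition~\ref{cond} holds with $y_1=3$ and $y_2=4$. The log score for the partition $\{1,2\},\{3\},\{4\}$ is proper and $\cG$-local. It equals $-\ln p_x+S_0(x,p)$, where
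\[
S_0(x,p)=\ln\frac{p_x}{p_1+p_2}\quad(x=1,2),\qquad S_0(x,p)=0\quad(x=3,4).
\]
The rule $S_0$ is key. It is not proper, being minus the log score of the conditional distribution on $\{1,2\}$.
\end{example}

\section{Characterizing local scoring rules}\label{sec:char}

The first lemma identifies the coefficient of the log score.

\begin{lemma}\label{lem:const}
Suppose Condition~\ref{cond} holds, and $S$ is $\cN$-local and satisfies \eqref{eq:stat}. Then there is a constant $\lambda$ such that
\begin{equation}\label{eq:const}
\partial_yS(x,\alpha)=\lambda/\alpha_+\qquad\text{whenever }y\notin N_x.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\cP$, $y\notin N_x$ and $t$ near $0$,
\[
S(x,p+te_y)=s\bigl(x,\,p_{N_x}/(1+t)\bigr).
\]
The right side does not involve $y$. Hence $\partial_yS(x,p)$ has the same value $m_x(p)$ for all $y\notin N_x$, and $m_x(p)$ depends only on $p_{N_x}$.

Given $x$, choose $i$ as in (a). By Lemma~\ref{lem:grad},
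\[
m_x(p)=\partial_{y_i}S(x,p)=\partial_xS(y_i,p)=m_{y_i}(p).
\]
For $x=y_2$ we must have $i=1$, so $m_{y_2}=m_{y_1}$. Thus all the $m_x$ are one function $m$, which is determined by $p_{N_{y_1}}$ and also by $p_{N_{y_2}}$.

Let $p,q\in\cP$. By (b), for small $\varepsilon>0$ there are $p',q'\in\cP$ that agree on $N_{y_1}$ with $p,q$ respectively and equal $\varepsilon$ at every point of $N_{y_2}$: put the remaining mass outside these two sets. Then $m(p)=m(p')=m(q')=m(q)$, so $m$ is a constant $\lambda$. Finally, $\partial_yS(x,\cdot)$ is $(-1)$-homogeneous, which gives \eqref{eq:const}.
\end{proof}

The second lemma produces the clique terms. It holds for any graph $\cG$.

\begin{lemma}\label{lem:split}
Let $f$ be twice continuously differentiable on $\cA$, with $\partial_x\partial_yf=0$ for all distinct nonadjacent $x,y$. Then:
\begin{enumerate}
\item[\rm(i)] $f(\alpha)=\sum_{C\in\cC}g_C(\alpha_C)$, with each $g_C$ twice continuously differentiable;
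\item[\rm(ii)] if $f$ is $1$-homogeneous, then $f(\alpha)=\sum_{C\in\cC}h_C(\alpha_C)$, with each $h_C$ continuously differentiable and $1$-homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $f$ depends only on $\alpha_B$, and use induction on $|B|$. If $B$ is complete, it lies in a clique and we are done. Otherwise take distinct nonadjacent $x,y\in B$, and let $f^*$ be $f$ with $\alpha_x$ held at $1$. Since $\partial_yf$ does not depend on $\alpha_x$, we have $\partial_y(f-f^*)=0$. So $f^*$ depends only on $\alpha_{B\setminus\{x\}}$, and $f-f^*$ only on $\alpha_{B\setminus\{y\}}$. Both inherit the hypothesis on $f$, so induction applies to each.

(ii) By Euler's identity, the $0$-homogeneity of $\partial_xf$, and (i),
\[
f(\alpha)=\sum_x\alpha_x\,(\partial_xf)(\alpha/\alpha_x)
=\sum_{C\in\cC}\ \sum_{x\in C}\alpha_x\,(\partial_xg_C)(\alpha_C/\alpha_x).
\]
Take $h_C(\alpha_C)$ to be the inner sum.
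\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
Let $\cN$ satisfy Condition~\ref{cond}, and let $\cC$ be the set of cliques of its symmetric core $\cG$. Let $S$ be a continuously differentiable $\cN$-local scoring rule that is proper or key. Then there are a constant $\lambda$ and continuously differentiable $1$-homogeneous functions $h_C$ such that, for $\alpha\in\cA$,
\begin{align}
S(x,\alpha)&=-\lambda\ln\frac{\alpha_x}{\alpha_+}+\sum_{C\in\cC:\,x\in C}\partial_xh_C(\alpha_C),\label{eq:S}\\
H(\alpha)&=-\lambda\sum_x\alpha_x\ln\frac{\alpha_x}{\alpha_+}+\sum_{C\in\cC}h_C(\alpha_C).\label{eq:H}
\end{align}
The sum over cliques in \eqref{eq:S} is a key $\cG$-local rule, and $S$ itself is key if and only if $\lambda=0$.
\end{theorem}

\begin{proof}
In either case \eqref{eq:stat} holds. With $\lambda$ from Lemma~\ref{lem:const}, put
\[
S_0(x,\alpha):=S(x,\alpha)+\lambda\ln\frac{\alpha_x}{\alpha_+},\qquad
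H_0(\alpha):=\sum_x\alpha_xS_0(x,\alpha).
\]
The log score satisfies \eqref{eq:stat}, hence so does $S_0$, and $\partial_xH_0=S_0(x,\cdot)$ by Lemma~\ref{lem:grad}. For $y\notin N_x$, \eqref{eq:const} gives
\[
\partial_y\partial_xH_0=\lambda/\alpha_+-\lambda/\alpha_+=0.
\]
By symmetry this mixed derivative vanishes for all distinct $x,y$ not adjacent in $\cG$. Lemma~\ref{lem:split}(ii) applied to $H_0$ now gives \eqref{eq:H}, and differentiating gives \eqref{eq:S}.

By \eqref{eq:S}, $S_0(x,\alpha)$ depends only on the weights of $x$ and its neighbors in $\cG$. So $S_0$ is $\cG$-local, and for $S_0$ equation \eqref{eq:key} is just \eqref{eq:stat}. Since $S(x,p)=S_0(x,p)-\lambda\ln p_x$, the left side of \eqref{eq:key} for $S$ equals $-\lambda$.
\end{proof}

For a key $\cG$-local rule this is Theorem~5.5 of DLP, with $s_C=\nabla h_C$ and with homogeneous terms whether or not $H$ is regular. For a proper rule it also contains their reduction to the key case. DLP announce that the log score enters with a positive weight, although their argument yields only a real constant. The homogeneous terms settle the sign.

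\begin{corollary}\label{cor:sign}
If $S$ in Theorem~\ref{thm:main} is proper, then $\lambda\ge0$.
\end{corollary}

\begin{proof}
By propriety $H$ is a minimum of linear functions, so it is concave. Give weight $1$ to $y_1$ and $y_2$ and weight $\varepsilon$ to every other point, and then multiply all weights in $N_{y_1}$ by $t>0$. The resulting vector is affine in $t$, so \eqref{eq:H} is a concave function of $t$.

A clique containing $y_i$ lies in $N_{y_i}$. By (b) and homogeneity its term is affine in $t$, and may be dropped without affecting concavity. Every other clique term is $\varepsilon$ times a fixed function of $t$. Letting $\varepsilon\to0$ shows that $\lambda\{(1+t)\ln(1+t)-t\ln t\}$ is concave. The function in braces is strictly concave, so $\lambda\ge0$.
\end{proof}

The method also shows exactly which graphs admit the representation. This is not needed for the results above. Write $\overline{\cG}$ for the complement of the graph $\cG$.

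\begin{proposition}\label{prop:sharp}
Let $\cG$ be a graph on $\cX$ that is not complete. Every continuously differentiable proper $\cG$-local rule has the form \eqref{eq:S}, for some real $\lambda$, if and only if $\overline{\cG}$ is connected and not bipartite.
\end{proposition}

\begin{proof}
Suppose $\overline{\cG}$ is connected and not bipartite. It suffices to prove \eqref{eq:const}, since \eqref{eq:S} was derived from it without further use of Condition~\ref{cond}. Define $m_x$ as in Lemma~\ref{lem:const}. By symmetry $m_x=m_y$ along each edge of $\overline{\cG}$, so all the $m_x$ are one function $m$. If $y,z\notin N_x$, then $m=m_x$ is constant in the direction $e_y-e_z$. Any two vertices are joined by a walk of even length in $\overline{\cG}$, so these directions span $\{v:\sum_xv_x=0\}$. Hence $m$ is locally constant on $\cP$, and so constant.

Conversely, fix distinct $x,y$ not adjacent in $\cG$. The form \eqref{eq:S} forces $\partial_yS(x,p)$ to be constant on $\cP$. Write $p(A)=\sum_{z\in A}p_z$.

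If $\overline{\cG}$ is bipartite, let $A$ be the class containing $x$. Both $A$ and its complement are complete in $\cG$, so the proper rule $S(z,p)=\{1_A(z)-p(A)\}^2$ is $\cG$-local; this extends Example~5.1 of DLP. But $\partial_yS(x,p)=2p(A)\{1-p(A)\}$ is not constant.

If $\overline{\cG}$ is disconnected, let $A$ be the component containing $x$ and $y$. Then $\cX\setminus A\subseteq N_z$ for all $z\in A$, so the proper rule $S(z,p)=-1_A(z)\ln\{p_z/p(A)\}$ is $\cG$-local. But $\partial_yS(x,p)=1/p(A)$ is not constant.
\end{proof}

\section{Summary and discussion}

The characterization of proper local scoring rules reduces to one fact: outside the neighborhoods, the Hessian of the homogeneous entropy equals $\lambda/\alpha_+$. This separates off the log score and shows that the remainder is local on the whole cone in a single step. A two-term split and Euler's identity then give the homogeneous clique terms. No Lagrange multiplier, M\"obius inversion or extension to the boundary is needed.

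The functions $h_C$ constructed here need not be concave. The question raised by DLP, of when they can be chosen concave, is not addressed by this argument.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Besag, J. (1975). Statistical analysis of non-lattice data. \emph{The Statistician} \textbf{24} 179--195.

\item Clifford, P. (1990). Markov random fields in statistics. In \emph{Disorder in Physical Systems} (G.~R. Grimmett and D.~J.~A. Welsh, eds.) 19--32. Oxford Univ. Press.

\item Dawid, A.~P., Lauritzen, S. and Parry, M. (2012). Proper local scoring rules on discrete sample spaces. \emph{Ann. Statist.} \textbf{40} 593--608. arXiv:1104.2224.

\item Griewank, A. and Toint, Ph.~L. (1982). On the unconstrained optimization of partially separable functions. In \emph{Nonlinear Optimization 1981} (M.~J.~D. Powell, ed.) 301--312. Academic Press.

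\item Grimmett, G.~R. (1973). A theorem about random fields. \emph{Bull. London Math. Soc.} \textbf{5} 81--84.

\item Hendrickson, A.~D. and Buehler, R.~J. (1971). Proper scores for probability forecasters. \emph{Ann. Math. Statist.} \textbf{42} 1916--1921.

\item Hyv\"arinen, A. (2007). Some extensions of score matching. \emph{Comput. Statist. Data Anal.} \textbf{51} 2499--2512.

\item Kanamori, T. and Takenouchi, T. (2017). Graph-based composite local Bregman divergences on discrete sample spaces. \emph{Neural Networks} \textbf{95} 44--56. arXiv:1604.06568.

\item McCarthy, J. (1956). Measures of the value of information. \emph{Proc. Natl. Acad. Sci. USA} \textbf{42} 654--655.

\item Parry, M., Dawid, A.~P. and Lauritzen, S. (2012). Proper local scoring rules. \emph{Ann. Statist.} \textbf{40} 561--592. arXiv:1101.5011.
\end{list}

\end{document}
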